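\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Angular EPR paradox: an exact criterion for every Schmidt number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an angular EPR experiment, measurements on one photon predict either the orbital angular momentum or the angular position of another. Let $p$ be the probability that the first prediction is correct, and $q$ the probability that the photon passes a slit of width $w$ centred on the predicted angle. We determine exactly which pairs $(p,q)$ can arise from states of Schmidt number at most $n$, for every $n$ and $w$, with no assumption about the predicting apparatus. The boundary is fixed by the largest eigenvalue of the $n\times n$ prolate matrix. The derivation requires a discrete counterpart of the Donoho--Stark concentration conjecture, which we prove. We also obtain exact bounds for a class of smooth apertures. For a maximally entangled state in white noise, at any visibility above one half, the certified Schmidt number grows linearly with the number of modes. A finite-dimensional version of the criterion raises the Schmidt number certified by a published steering experiment from 15 to 23.
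\end{abstract}

%----------------------------
\section{Introduction}

G\"otte, Franke-Arnold and Barnett \cite{gfb} proposed a test of the Einstein--Podolsky--Rosen [EPR] paradox \cite{epr,reid} for the orbital angular momentum [OAM] and the angular position of light. Their criterion compares a measured conditional OAM variance with the smallest variance allowed by a measured conditional angle distribution. Angular EPR correlations were later observed \cite{leach}. The paradox is now understood as a demonstration of steering \cite{wjd}, and criteria based on entropies \cite{walborn} and on Fisher information \cite{yadin} are available. The inferred variance of Ref.~\cite{gfb} is a quarter of the Fisher information of the angle distribution, so that criterion belongs to the second family.

These tests establish that a paradox occurs. For OAM one also wants to know how many entangled dimensions are needed to produce it. Designolle \textit{et al.} \cite{designolle} formulated this question for steering and gave a bound for two mutually unbiased bases, which is not tight in general. Other bounds follow from entropic uncertainty relations with quantum memory \cite{berta,coles,schneeloch}. Semidefinite programs give improvements in small dimensions \cite{degois,sdp}. A recent numerical method reaches larger dimensions, but provides estimates and not certificates \cite{cg}. To our knowledge, the exact limits for angle and OAM have not been determined for any Schmidt number above one.

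Here we determine these limits for all Schmidt numbers. We first show that an entanglement dimension $n$ is worth no more than a set of $n$ OAM values in a single-photon uncertainty relation. We then prove that, for a slit of any width, the best such set consists of consecutive values. Finally we construct states and measurements that reach every point allowed by the resulting inequality. Rectangular apertures, for which the inferred variance of Ref.~\cite{gfb} diverges, are the simplest case of our criterion.

\subsection{Orbital angular momentum}
\label{ssc:oam}

We write $\langle\phi|m\rangle=\exp(\rmi m\phi)/\sqrt{2\pi}$ for $m\in\mathbf{Z}$. The projector onto OAM $m\hbar$ is $\Pi_m$, and $\Pi_S=\sum_{m\in S}\Pi_m$. The operator $R_\tau=\sum_m\exp(-\rmi m\tau)\Pi_m$ rotates a beam by $\tau$. An aperture with intensity transmission $f(\phi)\geq0$ is represented by the operator $F$ of multiplication by $f$. When centred at $\tau$ it is represented by $R_\tau FR_\tau^\dagger$. All these operators act as the identity on radial modes and polarisation.

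The matrix elements of $F$ are the Fourier coefficients $f_{j-k}$ of $f$. For a slit that transmits the angles $|\phi|\leq w/2$, with $0<w<2\pi$, the operator $F$ is a projector and
\begin{equation}
\label{eq:prolate}
f_{j-k}=\frac{\sin[(j-k)w/2]}{\pi(j-k)},\qquad f_0=\frac{w}{2\pi}.
\end{equation}
Let $T_S$ be the matrix (\ref{eq:prolate}) with $j,k\in S$. For $S=\{0,\dots,N-1\}$ it is the prolate matrix, whose eigenvalues are simple and lie in $(0,1)$ \cite{slepian}. We denote the largest by $\lambda_N(w)$ and its normalised eigenvector by $\chi$. Then
\begin{equation}
\label{eq:lambda}
\lambda_N(w)\leq\frac{Nw}{2\pi},\qquad \lambda_N(w)<\lambda_{N+1}(w).
\end{equation}
The first bound is the trace. For the second, the independent vectors $(\chi,0)$ and $(0,\chi)$ both have Rayleigh quotient $\lambda_N$ in the larger matrix, so equality would contradict simplicity.

\subsection{EPR paradoxes and Schmidt number}

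A state has Schmidt number at most $n$ if it lies in the closed convex hull of the pure states of Schmidt rank at most $n$ \cite{terhal}. We trust the measurements on the idler photon and allow arbitrary measurements on the signal photon. Data demonstrate an EPR paradox if they cannot be explained by a mixture of local quantum states of the idler, which is the case $n=1$. Data that cannot be explained with Schmidt number $n$ demonstrate steering of dimension at least $n+1$ \cite{designolle}.

The size of a violation of the variance criterion does not measure this dimension. The state $(\ket{-l}\ket{l}+\ket{l}\ket{-l})/\sqrt2$ has zero conditional OAM variance. Under sharp conditioning on the signal angle its inferred variance is $l^2$, which is arbitrarily large, although its Schmidt rank is two.

%----------------------------
\section{Formulation of the paradox}

In each run one of two settings is chosen at random. In the OAM setting the signal apparatus announces a list $\ell$ of at most $K$ candidates for the idler OAM. The usual choice is $K=1$, and larger $K$ accommodates cross-talk. In the angle setting it announces an orientation $\tau$ for the idler aperture. In either setting it may announce nothing, for example after a photon loss, and this counts as a failure.

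The signal measurements are arbitrary positive operator-valued measures $\{A_\ell\}$ and $\{B_\tau\}$, each including an outcome $\emptyset$ for no announcement. For a two-photon state $\rho$ the success probabilities are
\begin{equation}
\label{eq:pq}
p=\sum_\ell\tr[\rho\,(A_\ell\otimes\Pi_\ell)],\qquad
q=\sum_{\tau\neq\emptyset}\tr[\rho\,(B_\tau\otimes R_\tau FR_\tau^\dagger)].
\end{equation}
For continuous outcomes, sums over $\tau$ are read as integrals.

\subsection{Criterion for an angular EPR paradox}
\label{ssc:criterion}

The following statement is our main result.

\medskip\noindent
\textbf{Criterion.} \textit{Let the idler aperture be a slit of width $0<w<2\pi$, and let $n,K\geq1$. A pair $(p,q)\in[0,1]^2$ can be produced by a state of Schmidt number at most $n$ if and only if}
\begin{equation}
\label{eq:crit}
\sqrt{pq}-\sqrt{(1-p)(1-q)}\;\leq\;\sqrt{\lambda_{nK}(w)}.
\end{equation}

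A violation therefore demonstrates an angular EPR paradox that requires Schmidt number at least $n+1$. No criterion based on $p$ and $q$ can certify more. For $n=K=1$, Eq.~(\ref{eq:crit}) is an uncertainty relation of the known Landau--Pollak type \cite{lp}, used as a steering inequality. The new content is the exact dependence on $n$ and $K$.

We put $N=nK$ and $\cos\omega=\sqrt{\lambda_N(w)}$, with $0<\omega<\pi/2$. Equation~(\ref{eq:crit}) is then equivalent to
\begin{equation}
\label{eq:angles}
\arccos\sqrt p+\arccos\sqrt q\geq\omega .
\end{equation}
It is also equivalent to $q\leq Q(p,\lambda_N)$, where $Q(p,\lambda)=1$ for $p\leq\lambda$ and
\begin{equation}
\label{eq:Q}
Q(p,\lambda)=\lambda p+(1-\lambda)(1-p)+2\sqrt{\lambda(1-\lambda)p(1-p)}\quad\text{for }p\geq\lambda .
\end{equation}
The expression (\ref{eq:Q}) is concave in $p$ and has its maximum, equal to one, at $p=\lambda$. The region (\ref{eq:crit}) is therefore closed and convex, and it is preserved when $p$ or $q$ is lowered. The identity $\cos^2a+\cos^2b-1=\cos(a+b)\cos(a-b)$ and Eq.~(\ref{eq:lambda}) give the simpler necessary condition
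\begin{equation}
\label{eq:linear}
p+q\leq1+\sqrt{\lambda_{nK}(w)}\leq1+\sqrt{\frac{nKw}{2\pi}} .
\end{equation}

Sections \ref{ssc:cond} and \ref{ssc:max} prove that Eq.~(\ref{eq:crit}) is necessary. Section \ref{ssc:attain} proves that it is sufficient.

\subsection{Conditional states}
\label{ssc:cond}

Since $p$ and $q$ are linear and continuous in $\rho$, and the region is closed and convex, it suffices to treat a pure state $\Psi$ of Schmidt rank at most $n$. We compress the signal measurements to the support of the reduced signal state, which has dimension at most $n$.

We claim that, for any aperture $f\geq0$, there are a single-photon state $\sigma$ and a set $S$ of $N$ integers with
\begin{equation}
\label{eq:reduction}
p\leq\tr[\sigma\Pi_S],\qquad q\leq\tr[\sigma F].
\end{equation}
Let $\sigma_\tau=\tr_1[(B_\tau\otimes1)\ket\Psi\bra\Psi]$ be the unnormalised conditional idler states. As in covariance arguments for measurement uncertainty \cite{bkw}, we rotate each one back by the announced angle:
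\begin{equation}
\sigma=\sigma_\emptyset+\sum_{\tau\neq\emptyset}R_\tau^\dagger\sigma_\tau R_\tau .
\end{equation}
This is a normalised state, and $\tr[\sigma F]=q+\tr[\sigma_\emptyset F]\geq q$. Rotations commute with $\Pi_m$, so $\tr[\sigma\Pi_m]$ equals the unconditional idler probability $P_m=\bra\Psi1\otimes\Pi_m\ket\Psi$.

Now let $A(m)=\sum_{\ell\ni m}A_\ell$ and let $a_m$ be its norm. Then $0\leq a_m\leq1$ and
\begin{equation}
\sum_ma_m\leq\sum_m\tr A(m)=\sum_\ell|\ell|\,\tr A_\ell\leq nK=N .
\end{equation}
Moreover $p=\sum_m\bra\Psi A(m)\otimes\Pi_m\ket\Psi\leq\sum_ma_mP_m$. Let $S$ contain the indices of the $N$ largest $P_m$, and let $P_*$ be the smallest of these. With $1_S$ the indicator function of $S$,
\begin{equation}
\sum_ma_mP_m-\sum_{m\in S}P_m=\sum_m[a_m-1_S(m)](P_m-P_*)+P_*\Big(\sum_ma_m-N\Big).
\end{equation}
No term on the right is positive, which proves Eq.~(\ref{eq:reduction}).

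For a slit we continue with the geometric argument of Landau and Pollak \cite{lp}. If $p$ or $q$ vanishes, Eq.~(\ref{eq:angles}) is trivial. Otherwise let $\psi$ purify $\sigma$. The vectors $\Pi_S\psi$ and $F\psi$ make angles of at most $\arccos\sqrt p$ and $\arccos\sqrt q$ with $\psi$. The cosine of the angle between them is at most $\|\Pi_SF\|=\|T_S\|^{1/2}$. The triangle inequality on the unit sphere gives
\begin{equation}
\label{eq:lpS}
\arccos\sqrt p+\arccos\sqrt q\geq\arccos\|T_S\|^{1/2}.
\end{equation}

\subsection{Maximization of the angular concentration}
\label{ssc:max}

The set $S$ depends on the unknown source and may have gaps. To pass from Eq.~(\ref{eq:lpS}) to Eq.~(\ref{eq:angles}) we need the following result.

\medskip\noindent
\textbf{Concentration inequality.} \textit{For every $0<w<2\pi$ and every set $S$ of $N$ integers,}
\begin{equation}
\label{eq:conc}
\|T_S\|\leq\lambda_N(w).
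\end{equation}

Thus no superposition of $N$ OAM eigenstates passes a slit more often than the best superposition of $N$ consecutive ones. The entries (\ref{eq:prolate}) oscillate, so in general this cannot be shown by comparing the matrices entry by entry.

The analogue for measurable subsets of the real line was conjectured by Donoho and Stark \cite{ds89}, who later proved it for small time--bandwidth products \cite{ds93}. It was settled recently by Abreu and Speckbacher \cite{as}. They also treat the circle, with consecutive frequencies and a variable set of angles. We borrow three ideas from their proof: passing to the complementary set, choosing an extremal polynomial with only real zeros, and translating groups of zeros relative to one another. The two-factor form of the second variation used below appears in Ref.~\cite{l1}.

In our problem the variable set consists of integers, which cannot be displaced infinitesimally. We therefore replace the lattice by a constraint on the minimum separation. The optimality conditions for this constraint take the place of the boundary conditions in the continuous problem.

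Fix integers $1\leq r<M$ and a number $0<\delta<2\pi/M$. Call a set $X$ of $M$ points on the circle admissible if its points are at least an angle $\delta$ apart. Let $\mathcal G$ be the set of non-negative trigonometric polynomials $G$ of degree at most $r$ whose mean $\overline G$ over the circle is one. Define
\begin{equation}
\mu(X)=\min_{G\in\mathcal G}\sum_{x\in X}G(x).
\end{equation}

\noindent
\textbf{Lemma.} \textit{Among admissible sets, $\mu(X)$ is minimised by $X=\{\delta,2\delta,\dots,M\delta\}$.}

\medskip\noindent
\textit{Step 1: choice of a minimiser.} The admissible sets and $\mathcal G$ are compact, so there is a minimising pair $(X,G)$, with value $\mu$. For fixed $X$ the objective is linear, so we may take $G$ to be an extreme point of the convex set $\mathcal G$.

The real zeros of $G$ have even order. Hence $G=G_0Z$, where $Z=\prod_{j=1}^k\sin^2[(x-z_j)/2]$ and $G_0$ is a strictly positive trigonometric polynomial of degree at most $r-k$. Suppose $k<r$, and choose $\beta$ so that $(\cos x-\beta)Z$ has zero mean. Then $G\pm\epsilon(\cos x-\beta)Z\in\mathcal G$ for small $\epsilon$, contrary to extremality. Therefore
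\begin{equation}
\label{eq:G}
G(x)=c\prod_{j=1}^r\sin^2\frac{x-z_j}{2},\qquad c>0,
\end{equation}
with repeated zeros allowed. Since $M>r$, the polynomial cannot vanish on all of $X$, so $\mu>0$.

\medskip\noindent
\textit{Step 2: first-order conditions.} Divide $X$ into blocks, meaning maximal chains of points with successive spacing exactly $\delta$. Since $M\delta<2\pi$, the blocks span disjoint closed arcs, possibly single points, and each is bounded by gaps larger than $\delta$. Consider a block $x_1<\dots<x_k$. Any final segment can be moved slightly forwards, and the whole block can also be moved backwards. Minimality gives
\begin{equation}
W_i:=\sum_{j=i}^kG'(x_j)\geq0,\qquad W_1=0.
\end{equation}
For any function $\zeta$ that is non-increasing on the arc of the block, summation by parts then yields
\begin{equation}
\label{eq:abel}
\sum_{i=1}^kG'(x_i)\zeta(x_i)=\sum_{i=2}^kW_i\,[\zeta(x_i)-\zeta(x_{i-1})]\leq0 .
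\end{equation}

Suppose now that there are at least two blocks. Let $I$ be one of them and let $J=X\setminus I$. Write $G=U_1U_2$ with $U_i=u_i^2$. Here $u_1$ is $\sqrt c$ times the product of the factors $\sin[(x-z_j)/2]$ with $z_j$ in the arc of $I$, and $u_2$ is the product of the remaining factors. Thus $U_2>0$ on the arc of $I$, and $U_1>0$ on the arcs of all other blocks.

By minimality and scaling, $\sum_{x\in X}H(x)-\mu\overline H\geq0$ for every non-negative trigonometric polynomial $H$ of degree at most $r$, with equality for $H=G$. Both $u_1u_2$ and $u_1'u_2'$ contain only the frequencies $-r/2,-r/2+1,\dots,r/2$. We may therefore take $H=(u_1u_2+\epsilon u_1'u_2')^2$. The term linear in $\epsilon$ must vanish, which gives
\begin{equation}
\label{eq:stat}
\sum_{x\in X}U_1'(x)U_2'(x)=\mu\,\overline{U_1'U_2'} .
\end{equation}

\noindent
\textit{Step 3: second-order condition.} Translate $I$ and $U_1$ together by a small angle $t$. The set $(I+t)\cup J$ remains admissible, and $U_1(x-t)U_2(x)$ remains non-negative and of degree $r$. Hence
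\begin{equation}
h(t)=\sum_{x\in I}U_1(x)U_2(x+t)+\sum_{x\in J}U_1(x-t)U_2(x)-\mu\,\overline{U_1(\cdot-t)U_2}
\end{equation}
is non-negative near $t=0$. As $h(0)=0$, we must have $h''(0)\geq0$.

On the other hand, integration by parts in the mean, followed by Eq.~(\ref{eq:stat}), gives
\begin{align}
h''(0)&=\sum_IU_1U_2''+\sum_JU_1''U_2+\mu\,\overline{U_1'U_2'}\nonumber\\
&=\sum_I(U_1U_2')'+\sum_J(U_1'U_2)'
=\sum_I(G\zeta_2)'+\sum_J(G\zeta_1)' .
\end{align}
Here $\zeta_i=U_i'/U_i$ is the sum of $\cot[(x-z_j)/2]$ over the zeros of $u_i$. Away from those zeros $\zeta_i'<0$, unless $u_i$ is constant, in which case $\zeta_i=0$. Each $\zeta_i$ is evaluated only on blocks whose arcs contain none of its poles. Equation~(\ref{eq:abel}) therefore applies to every block, and
\begin{equation}
\label{eq:negative}
h''(0)\leq\sum_IG\zeta_2'+\sum_JG\zeta_1' .
\end{equation}

The right-hand side is strictly negative. If neither $u_1$ nor $u_2$ is constant, this follows from $\sum_XG=\mu>0$. If $u_1$ is constant, then $G>0$ and $\zeta_2'<0$ on $I$, because $r\geq1$. If $u_2$ is constant, then $G>0$ and $\zeta_1'<0$ on $J$. This contradicts $h''(0)\geq0$, so $X$ is a single block. Since $\mu(X)$ is invariant under rotations, the lemma is proved.

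\medskip
We now derive Eq.~(\ref{eq:conc}). Take a large integer $D$, so that the elements of $S$ are distinct modulo $D$. Put $\delta=2\pi/D$, $M=D-N$ and $r=\lfloor Dw/2\pi\rfloor$. For large $D$ we have $1\leq r<M$. Let $X_S$ consist of the $M$ grid points $k\delta$ with $k$ not congruent to an element of $S$.

By the Fej\'er--Riesz theorem, $\mathcal G$ consists of the functions $|\sum_{l=0}^rb_l\exp(\rmi lx)|^2$ with $\sum_l|b_l|^2=1$. Each of them sums to $D$ over the whole grid. Consequently
\begin{equation}
\mu(X_S)=D\,(1-\|C_S\|^2),\qquad (C_S)_{kl}=\frac{\exp(\rmi kl\delta)}{\sqrt D},\quad k\in S,\ 0\leq l\leq r .
\end{equation}
For $S_0=\{0,\dots,N-1\}$ the set $X_{S_0}$ is a single block, so the lemma gives $\|C_S\|\leq\|C_{S_0}\|$. As $D\to\infty$,
\begin{equation}
(C_SC_S^\dagger)_{jk}=\frac1D\sum_{l=0}^r e^{\rmi(j-k)l\delta}\longrightarrow
\frac1{2\pi}\int_0^we^{\rmi(j-k)\phi}\,d\phi=e^{\rmi(j-k)w/2}f_{j-k}.
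\end{equation}
The limit is an $N\times N$ matrix unitarily equivalent to $T_S$. Hence $\|T_S\|\leq\|T_{S_0}\|=\lambda_N(w)$. This proves Eq.~(\ref{eq:conc}), and with it the necessity of Eq.~(\ref{eq:crit}).

\subsection{States attaining the bound}
\label{ssc:attain}

Let $\ket0,\dots,\ket{n-1}$ be orthonormal signal states. To a normalised single-photon state $\psi=\sum_m\psi_m\ket m$ we associate
\begin{equation}
\label{eq:Psi}
\ket\Psi=\sum_{m\in\mathbf Z}\psi_m\ket{m\bmod n}\ket m,
\end{equation}
which has Schmidt rank at most $n$.

In the OAM setting the signal is measured in the basis $\ket j$, and the list $\{j,j+n,\dots,j+(K-1)n\}$ is announced. In the angle setting it is measured in the basis of discrete angle states \cite{bp},
\begin{equation}
\label{eq:basis}
\ket{\tau_k}=\frac1{\sqrt n}\sum_{j=0}^{n-1}\exp(\rmi j\tau_k)\ket j,\qquad\tau_k=\frac{2\pi k}{n},
\end{equation}
and $\tau_k$ is announced. Since $\exp(-\rmi m\tau_k)$ depends only on $m\bmod n$, the conditional idler vector is $R_{\tau_k}\psi/\sqrt n$. For any aperture we obtain
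\begin{equation}
\label{eq:transfer}
p=\bra\psi\Pi_{S_0}\ket\psi,\qquad q=\bra\psi F\ket\psi .
\end{equation}

For a slit, regard the prolate eigenvector $\chi$ as a state supported on $S_0$, and define the unit vector $\xi=F\chi/\cos\omega$. Then $\langle\chi|\xi\rangle=\cos\omega$ and $\Pi_{S_0}\xi=\chi\cos\omega$. For $0\leq\alpha\leq\omega$ the vector
\begin{equation}
\psi=\frac{\chi\sin(\omega-\alpha)+\xi\sin\alpha}{\sin\omega}
\end{equation}
is normalised and satisfies $\Pi_{S_0}\psi=\chi\cos\alpha$ and $F\psi=\xi\cos(\omega-\alpha)$. It gives $p=\cos^2\alpha$ and $q=\cos^2(\omega-\alpha)$, which is equality in Eq.~(\ref{eq:angles}).

Given any pair $(p,q)$ obeying Eq.~(\ref{eq:angles}), choose $\alpha=\min(\omega,\arccos\sqrt p)$. The resulting success probabilities are at least $p$ and $q$. Each can be lowered to the required value by withholding announcements at random. This completes the proof of the criterion.

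%----------------------------
\section{Proposed experimental scheme}

The test needs an OAM sorter and an angle-resolving detector in each arm. The idler slit can be applied to the recorded data, by counting the events within $w/2$ of the announced angle. No density has to be differentiated or Fourier transformed, and no model of the signal optics is required.

The probabilities are normalised to the number of detected idler photons. This is legitimate if the idler losses act as a filter independent of the setting, since a local filter cannot raise the Schmidt number. Each signal setting must be a single measurement with many outcomes. If it is instead assembled from the counts behind a scanned aperture, the usual additional assumptions, including fair sampling, are needed \cite{designolle}.

\subsection{Parametric down conversion}
\label{ssc:pdc}

With OAM conservation and a pump of zero OAM, the ideal down-converted state is $\sum_mc_m\ket{-m}\ket m$. Suppose it is filtered so that $c_m=\chi_m$, where $\chi$ is the prolate eigenvector on $d$ modes. After relabelling the signal modes, this is the state (\ref{eq:Psi}) with $n=d$, $K=1$ and $\alpha=0$. It gives
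\begin{equation}
p=1,\qquad q=\lambda_d(w)>\lambda_{d-1}(w).
\end{equation}
A sharp measurement of the signal angle gives the same $q$, because it also prepares rotated copies of $\chi$. The criterion thus certifies the full Schmidt rank of this state, for every $d$ and every slit width.

\subsection{Measurements with spatial light modulators}
\label{ssc:mub}

Experiments with spatial light modulators often select $d$ modes and measure two mutually unbiased bases. Let $p$ and $q$ now be the probabilities of predicting the two outcomes. Any two vectors of the second basis are related by a unitary that is diagonal in the first. These unitaries can replace $R_\tau$ in section \ref{ssc:cond}, with $F$ the projector onto one vector of the second basis. For $|S|=n\leq d$ we have $\|\Pi_SF\|^2=n/d$. Every state of Schmidt number at most $n$ therefore obeys
\begin{equation}
\label{eq:mub}
\sqrt{pq}-\sqrt{(1-p)(1-q)}\leq\sqrt{n/d},\qquad p+q\leq1+\sqrt{n/d}.
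\end{equation}
For Fourier-conjugate bases with $n$ dividing $d$, the angles $\tau_k$ belong to the second basis. The construction of section \ref{ssc:attain} then shows that these bounds are attained.

The bound of Ref.~\cite{designolle} on the same quantity is $p+q\leq(1+1/\sqrt d)\,2\sqrt n/(1+\sqrt n)$. It exceeds ours by
\begin{equation}
\frac{\sqrt n-1}{\sqrt n+1}\left(1-\sqrt{\frac nd}\right),
\end{equation}
which is positive for all $1<n<d$. For $d=31$, that experiment reported the lower bound $14.1\pm0.6$, and hence Schmidt number at least 15. Inverting their formula gives $p+q=1.863\pm0.009$, and Eq.~(\ref{eq:mub}) turns this into
\begin{equation}
n\geq31\,(p+q-1)^2=23.1\pm0.5 .
\end{equation}
Under the same experimental assumptions, these data certify a Schmidt number of at least 23 throughout the quoted error interval.

%----------------------------
\section{Theoretical modelling}

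We now evaluate the bounds for the three families of apertures considered in Ref.~\cite{gfb}, and then include loss and noise.

\subsection{Aperture functions}

\subsubsection{Rectangular functions}

Take $K=1$. For $w=\pi/4$ the first three eigenvalues are approximately $0.125$, $0.247$ and $0.362$. If $p=q$, a common value above $0.68$ demonstrates the paradox. Values above $0.75$ and $0.81$ certify Schmidt numbers of at least three and four.

The trace bound in Eq.~(\ref{eq:linear}) becomes empty once $n\geq2\pi/w$, but the exact criterion does not. For a knife edge through the beam axis, $w=\pi$, we have
\begin{equation}
\lambda_1=\frac12,\quad\lambda_2=\frac12+\frac1\pi,\quad\lambda_3=\frac12+\frac{\sqrt2}{\pi},\quad\lambda_4=\frac12+\frac{1+\sqrt{13}}{3\pi}.
\end{equation}
These are the largest transmissions compatible with $p=1$ for Schmidt numbers one to four. By section \ref{ssc:pdc}, even this aperture can in principle certify an arbitrarily large Schmidt number.

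\subsubsection{Truncated Gaussians}

For smooth apertures $F$ is not a projector and the boundary has a different form. Let $f\geq0$ be even and Lipschitz continuous, with Fourier coefficients $f_0\geq f_1\geq f_2\geq\dots\geq0$. For $E>\max f$ put $g=1/(E-f)$, and let $\kappa_N(E)$ be the largest eigenvalue of the matrix $g_{j-k}$ with $0\leq j,k<N$.

\medskip\noindent
\textbf{Criterion for smooth apertures.} \textit{Every state of Schmidt number at most $n$ obeys}
\begin{equation}
\label{eq:smooth}
p\leq\kappa_{nK}(E)\,(E-q)\qquad\text{for all }E>\max f .
\end{equation}
\textit{Each of these inequalities is attained. Together with $p,q\geq0$ they describe the closure of the attainable set.}

\medskip
To prove this, call a sequence bell-shaped if it is non-negative, even, and non-increasing in the modulus of its index. A summable sequence of this kind is a non-negative combination of indicator functions of symmetric intervals. The convolution of two such indicators is bell-shaped. The Fourier coefficients of every power $f^k$, and hence those of $g=\sum_{k\geq0}f^k/E^{k+1}$, are therefore bell-shaped.

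For $S=\{m_1<\dots<m_N\}$ we have $|m_j-m_k|\geq|j-k|$, so $0\leq g_{m_j-m_k}\leq g_{j-k}$. The norm of a matrix with non-negative entries is monotone in those entries. Treating $g$ as a multiplication operator, we obtain
\begin{equation}
\|g^{1/2}\Pi_Sg^{1/2}\|=\|\Pi_Sg\Pi_S\|\leq\kappa_N(E).
\end{equation}
This is the Birman--Schwinger form of the operator inequality $\Pi_S\leq\kappa_N(E)(E-F)$. With Eq.~(\ref{eq:reduction}) it gives Eq.~(\ref{eq:smooth}) for pure states, and linearity extends the result to mixtures.

For equality, let $\chi_E$ be a normalised top eigenvector of $\Pi_{S_0}g\Pi_{S_0}$, and insert $\psi=g\chi_E/\|g\chi_E\|$ in Eq.~(\ref{eq:transfer}). Then $p=\kappa_N^2/\|g\chi_E\|^2$ and $E-q=\kappa_N/\|g\chi_E\|^2$, as required.

Finally, $\kappa_N(E)$ is continuous and tends to zero as $E\to\infty$. As $E\to\max f$ we have $\kappa_N\geq g_0\to\infty$, because $f$ is Lipschitz. Equation~(\ref{eq:smooth}) thus supplies a supporting line of every negative slope. The attainable set is convex, since strategies can be mixed using a classical label on the signal side. It is also preserved when $p$ or $q$ is lowered. These supporting lines therefore determine its closure, which completes the proof.

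The hypotheses hold for the raised cosine $\cos^2(\phi/2)$. They also hold for the periodised Gaussian $\sum_k\exp[-(\phi+2\pi k)^2/s^2]$, whose $j$th Fourier coefficient is proportional to $\exp(-j^2s^2/4)$. On $[-\pi,\pi)$ this function exceeds the truncated Gaussian $\exp(-\phi^2/s^2)$ by at most
\begin{equation}
\varepsilon=2\sum_{k\geq1}\exp[-(2k-1)^2\pi^2/s^2].
\end{equation}
The bounds for the periodised Gaussian are therefore valid for the truncated one, and are attained to within $\varepsilon$ in $q$. For the width $s=\pi/4$ used in Ref.~\cite{gfb}, $\varepsilon<3\times10^{-7}$.

\subsubsection{Truncated super Gaussians}

The aperture $f(\phi)=\exp(-|\phi/s|^{2\gamma})$ is an average of slits. For $0<y<1$ the set where $f>y$ is an arc of width $w(y)=\min\{2\pi,\,2s[\ln(1/y)]^{1/(2\gamma)}\}$. Applying the criterion to each of these slits, for the same state and signal measurements, gives
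\begin{equation}
\label{eq:super}
q\leq\int_0^1Q\big(p,\lambda_{nK}(w(y))\big)\,dy,
\end{equation}
where $\lambda_N(2\pi)=1$. As $\gamma\to\infty$ with $s<\pi$, this tends to the exact bound for a slit of width $2s$. We do not claim that it is attained for finite $\gamma$.

\subsection{Loss and noise}

We return to slits, with $K=1$. An equal superposition of $d$ consecutive modes has angular density $\sin^2(d\phi/2)/[2\pi d\sin^2(\phi/2)]$. Its probability of missing the slit is at most
\begin{equation}
\label{eq:fejer}
\frac1{\pi d}\int_{w/2}^\pi\frac{d\phi}{\sin^2(\phi/2)}=\frac{2\cot(w/4)}{\pi d}\leq\frac8{\pi dw}.
\end{equation}
In particular $\lambda_d(w)\to1$ as $d\to\infty$.

If the signal is detected with efficiency $\eta$, then $p,q\leq\eta$. The source of section \ref{ssc:pdc} gives $p=\eta$ and $q=\eta\lambda_d(w)$. Hence some source violates Eq.~(\ref{eq:crit}) if and only if
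\begin{equation}
\eta>\tfrac12\Big(1+\sqrt{\lambda_n(w)}\Big).
\end{equation}
With a narrow enough slit and enough modes, any efficiency above one half allows any Schmidt number to be certified, without discarding the runs in which the signal is lost.

To model noise, mix a maximally entangled state $\Phi_d$ of $d$ consecutive modes with white noise:
\begin{equation}
\rho_v=v\ket{\Phi_d}\bra{\Phi_d}+(1-v)\frac{1}{d^2},\qquad v>\tfrac12 .
\end{equation}
With the $d$-dimensional measurements of section \ref{ssc:attain} we have $p\geq v$, and $q\geq v-8/(\pi dw)$ by Eq.~(\ref{eq:fejer}). The choice $w=24/[\pi d(2v-1)]$ gives $p+q-1\geq\frac23(2v-1)$. Equation~(\ref{eq:linear}) then certifies
\begin{equation}
\label{eq:scaling}
n\geq\frac{\pi^2}{27}\,(2v-1)^3\,d .
\end{equation}
If this choice has $w\geq2\pi$, the right-hand side is below one and the statement is trivial.

\subsection{Discussion}

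The state $\rho_v$ allows a direct comparison with earlier criteria. For any signal measurement the conditional idler states are $v\rho_a+(1-v)1/d$, where the states $\rho_a$ average to $1/d$. Let $V=(d^2-1)/12$ be the unconditional OAM variance.

Consider first the criterion of Ref.~\cite{gfb}. The conditional means of the OAM have variance at most $v^2V$, so the averaged conditional variance is at least $(1-v^2)V$. The inferred variance is convex in the state, vanishes for $1/d$, and never exceeds the actual variance. Its average is therefore at most $vV$. That criterion can detect a paradox only if $v>(\sqrt5-1)/2\approx0.618$. The quantum Fisher information, divided by four, has the same three properties, so the same limit applies to the criterion of Ref.~\cite{yadin} with the OAM as generator. Equation~(\ref{eq:scaling}) detects the paradox for every $v>1/2$ once $d$ is large.

The two-basis witness of Ref.~\cite{designolle} excludes Schmidt number $n$ only if $v>\sqrt n/(1+\sqrt n)$. At fixed $v<1$, the dimension it certifies stays bounded as $d$ grows.

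The entropic method \cite{berta,coles,schneeloch} gives $n\geq2\pi\exp(-H_m-H_\phi)$, where $H_m$ and $H_\phi$ are the conditional entropies of OAM and angle. A state of $d$ modes has angular density at most $d/2\pi$. Concavity of the entropy then gives $H_m\geq(1-v)\ln d$ and $H_\phi\geq\ln2\pi-v\ln d$. The entropic bound is thus at most $d^{2v-1}$. For every $1/2<v<1$, Eq.~(\ref{eq:scaling}) exceeds both of these dimension bounds by a factor that diverges with $d$. Its linear growth is the fastest possible.

In finite dimension, Eq.~(\ref{eq:mub}) excludes Schmidt number $n$ when $v>(d+\sqrt{nd}-2)/(2d-2)$. For $(d,n)=(8,2)$ and $(6,5)$ these thresholds are $0.714$ and $0.948$. The semidefinite relaxations of Ref.~\cite{sdp} give $0.7385$ and $0.9574$, the first under the assumption of projective measurements. For $(3,2)$ their value $0.8537$ is better than our $0.862$.

Exactness in this work refers to the data $(p,q)$. A test that uses complete conditional states, or more settings, can detect states that ours does not. If the announced lists are restricted to consecutive values, Eq.~(\ref{eq:crit}) remains valid, but we have shown it to be attained only for $K=1$ or $n=1$.

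%----------------------------
\section{Conclusion}

We have found the exact trade-off between predicting the OAM and predicting the angular position of a photon, for every Schmidt number and every slit width. The trade-off depends on the entanglement dimension and on the number of allowed OAM guesses only through their product. It rests on the fact, proved here, that consecutive OAM values maximise the concentration in a slit. Exact bounds also hold for smooth apertures with non-negative, decreasing Fourier coefficients.

The resulting test uses the two settings of the original angular EPR proposal and requires only two success probabilities. For sources with many modes it tolerates more white noise than the variance criterion, and it certifies a Schmidt number proportional to the number of modes. The exact boundary for general aperture shapes, including super Gaussians, remains open.

\end{document}
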